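# A linear elliptic proof of the Weyl energy gap at $\mathbb{CP}^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai proved that an admissible four-manifold whose normalized Weyl energy is close to $1/2$ is diffeomorphic to $\mathbb{CP}^2$, confirming a conjecture of Chang, Gursky and Zhang. His proof uses a fourth-order curvature flow, a blow-up argument and the theory of Ricci-flat ALE spaces. We replace these by a short estimate for one linear elliptic equation. We also prove his companion theorem for $S^2\times S^2$ without fourth-order flows or analysis of bubbles.

## 1. Introduction

All manifolds are smooth, closed, connected, oriented and four-dimensional. Let $R$ be the scalar curvature and $E$ the trace-free Ricci tensor. Let $W^\pm\in\operatorname{End}(\Lambda^\pm)$ be the two halves of the Weyl tensor, with the Hilbert–Schmidt norm. The quantities
$$
\mathcal W^\pm=\int|W^\pm|^2,\qquad \mathcal W=\mathcal W^++\mathcal W^-,\qquad \mathcal S=\int\Big(\frac{R^2}{24}-\frac{|E|^2}{2}\Big)
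$$
depend only on the conformal class $c$, and
$$
8\pi^2\chi=\mathcal W+\mathcal S,\qquad 12\pi^2\tau=\mathcal W^+-\mathcal W^-. \tag{1}
$$
The class $c$ is *admissible* if its Yamabe constant $Y$ and $\mathcal S$ are both positive. A manifold is *admissible* if it carries such a class. Put
$$
\beta(M,c)=\frac{\mathcal W}{8\pi^2\chi},\qquad \beta(M)=\inf_{c\ \mathrm{admissible}}\beta(M,c).
$$

### Known results

Chang, Gursky and Yang [CGY] proved that $\beta(M,c)<1/2$ forces $M$ to be diffeomorphic to $S^4$, and they analysed the case of equality. Chen and Zhu [CZ] gave another proof through positive isotropic curvature. Chang, Gursky and Zhang [CGZ] went slightly beyond $1/2$ when $b_2>0$, and conjectured that $\beta(M)=1/2$ characterizes $\mathbb{CP}^2$. The open case was $b_2=0$, where one has to exclude exotic spheres. Lai [L] settled it with his main theorem.

**Theorem A.** *There is a universal $\varepsilon_1\in(0,\frac12)$ such that, for every admissible $M$, the following are equivalent:*

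1. $|\beta(M)-\frac12|<\varepsilon_1$;
2. $\beta(M)=\frac12$;
3. *$M$ is diffeomorphic to $\mathbb{CP}^2$, up to orientation.*

He proved a companion result by the same method.

**Theorem B.** *There is a universal $\varepsilon_2>0$ such that, for every admissible $M$ with indefinite intersection form, the following are equivalent:*

1. $|\beta(M)-\frac23|<\varepsilon_2$;
2. $\beta(M)=\frac23$;
3. *$M$ is diffeomorphic to $S^2\times S^2$.*

Lai's proofs are the only ones I know of. He runs the gradient flow of $\int|\mathrm{Rm}|^2$ on a sequence of counterexamples, using Streets' smoothing and extension theorems. He blows up at possible singularities and applies the Bando–Kasue–Nakajima theorem to the limit. The resulting ALE spaces are excluded by a Sobolev constant comparison and an obstruction to embedding $\mathbb{RP}^3$. A second limit gives an Einstein metric, to which a conformal rigidity theorem applies.

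### What is new

Sections 2–4 prove Theorem A with none of those steps. Suppose that $b_2=0$, that $\beta(M,c)$ is close to $1/2$, and that $M$ is not the standard sphere. A linear eigenvalue problem gives an almost Einstein metric of unit volume in which $\max(|W^+|,|W^-|)$ is close in $L^2$ to the constant $\sqrt8\,\pi$. On the other hand, (1) gives $\|W^\pm\|_2\approx2\pi$. So $|W^+|$ and $|W^-|$ cannot both be almost constant. The new estimate, Proposition 2, shows that they are. Its proof consists of solving $(1+D^2)H=W^+$ for a Dirac operator $D$ and integrating by parts. No limit is taken, so the gap in the case $b_2=0$ is effective.

Section 5 is not needed for Theorem A. It derives Theorem B from the same estimate and a short-time Ricci flow argument. Lai's further result on $\mathbb{CP}^2\#2\overline{\mathbb{CP}}{}^2$ is not treated here.

### Results quoted

Apart from standard curvature identities and linear elliptic theory, the proof of Theorem A uses three published results. Lai's proof uses all three, the second through [CZ].

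**(Y)** *The Yamabe problem* (see [LP]). Every conformal class contains a unit-volume metric with $R\equiv Y$, and $Y\le8\sqrt6\,\pi$. Evaluating $\mathcal S$ on this metric gives $24\mathcal S\le Y^2$.

**(P)** [CTZ, Corollary 1]. Suppose that $M$ has positive isotropic curvature, that is, $\frac R6-W^\pm>0$. Then a finite cover of $M$ is diffeomorphic to $S^4$ or to a connected sum of copies of $S^3\times S^1$.

**(G)** [CGZ, Theorem A]. There is $\varepsilon_0>0$ such that, if $b_2(M)>0$ and some admissible class has $\beta(M,c)<\frac12+\varepsilon_0$, then $M$ is diffeomorphic to $\mathbb{CP}^2$. (The lower bound $\beta(M,c)\ge\frac12$ in their statement is automatic.)

A proof of (G) also falls out of Section 5.

### Conventions

From now on $c$ is admissible and $\beta(M,c)\le\frac34$. For $g\in c$ put
$$
s=\sqrt{24\mathcal S},\qquad Z=\operatorname{Ric}-\tfrac s4g,\qquad\text{so that}\qquad |Z|^2=|E|^2+\tfrac14(R-s)^2 .
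$$
By (1) and (Y) we have $0<2\pi^2\chi\le\mathcal S\le16\pi^2$. Hence
$$
1\le\chi\le8,\qquad 4\sqrt3\,\pi\le s\le Y\le8\sqrt6\,\pi. \tag{2}
$$
The letter $C$ denotes universal constants. The eigenvalues of $W^\pm$ are at most $\sqrt{2/3}\,|W^\pm|$, so
$$
R>\sqrt{24}\,|W^\pm|\quad\Longrightarrow\quad \tfrac R6-W^\pm>0. \tag{3}
$$

## 2. The choice of metric

The following lemma is a linear substitute for the modified Yamabe problem used in [G, CZ, CGZ].

**Lemma 1.** *Let $m$ stand for one of the functions $|W^+|$, $|W^-|$, $\max(|W^+|,|W^-|)$. Suppose that no metric in $c$ satisfies $R>\sqrt{24}\,m$ everywhere. Then $\int m^2\ge\mathcal S$. Moreover, if $\delta>0$ and $\delta^2>24(\int m^2-\mathcal S)$, then $c$ contains a unit-volume metric with*
$$
R>0,\qquad \|Z\|_2\le\delta,\qquad \|\sqrt{24}\,m-s\|_2\le\delta .
$$

*Proof.* Fix $g_0\in c$ and $\eta>0$. Choose a smooth function $w_0>\sqrt{24}\,m_{g_0}$ with $\|w_0-\sqrt{24}\,m_{g_0}\|_2\le\eta$. Let $u>0$ be a first eigenfunction of
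$$
(-6\Delta_{g_0}+R_{g_0})u=\theta\,w_0u,
$$
normalized so that $g=u^2g_0$ has unit volume. Put $w=u^{-2}w_0$. In the metric $g$,
$$
R=\theta w,\qquad w>\sqrt{24}\,m,\qquad \|w-\sqrt{24}\,m\|_2\le\eta .
$$
We have $\theta>0$ because $Y>0$, and $\theta<1$ by hypothesis. Thus $0<R<w$ and $s\le Y\le\int R\le\int w$. Expanding the squares gives
$$
\|w-s\|_2^2\le\|w\|_2^2-s^2,\qquad 
\|R-s\|_2^2\le\|R\|_2^2-s^2=12\|E\|_2^2\le\|w\|_2^2-s^2 .
$$
As $\eta\to0$, the nonnegative number $\|w\|_2^2-s^2$ tends to the conformal invariant $24(\int m^2-\mathcal S)$. Both assertions follow by taking $\eta$ small. ∎

## 3. The norm of $W^+$ is almost constant

Consider an Einstein metric with $\sqrt{24}\,|W^+|\le R$. Derdziński's Weitzenböck formula [B, 16.73] shows that $W^+$ is parallel; compare [GL]. We prove that this conclusion is stable under errors that are small in $L^2$. Testing the Bianchi identity against the solution of a linear equation is an idea from the almost-Schur lemma of De Lellis and Topping [DT].

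**Proposition 2.** *There is a universal $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, and let $g\in c$ have unit volume and satisfy*
$$
\|Z\|_2\le\delta,\qquad \big\|(\sqrt{24}\,|W^+|-s)_+\big\|_2\le\delta .
$$
*Then there is a smooth section $H$ of $\Lambda^+\otimes\Lambda^+$ with*
$$
\|H-W^+\|_2\le C\delta,\qquad \|\nabla H\|_2^2\le C\delta. \tag{4}
$$
*Moreover,*
$$
\big\|\,|W^+|-\sqrt{\mathcal W^+}\,\big\|_2\le C\delta^{1/4}. \tag{5}
$$

### Three standard identities

Let $V=(\Lambda^0\oplus\Lambda^1\oplus\Lambda^+)\otimes\Lambda^+$, and regard $W^+$ as a section of its last summand. Let $d$ be the covariant exterior derivative on $\Lambda^+$-valued forms. Define a self-adjoint elliptic operator on $V$ by
$$
D(\xi,a,\phi)=\big(d^*a,\ d\xi+\sqrt2\,d^*\phi,\ \sqrt2\,d^+a\big).
$$
Locally, $D$ is the Dirac operator twisted by $S^+\otimes\Lambda^+$, where $S^+$ is the positive spinor bundle [AHS].

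**(a)** The Lichnerowicz formula gives $D^2=\nabla^*\nabla+q$, where $q$ is a symmetric endomorphism of $V$. The curvature of the twisting bundle does not involve $W^-$, so
$$
|q|\le C(|\operatorname{Ric}|+|W^+|).
$$

**(b)** If $\phi\in\Lambda^+\otimes\Lambda^+$ is symmetric and trace-free, then
$$
\langle q\phi,\phi\rangle=\tfrac R2|\phi|^2-6\operatorname{tr}(W^+\phi^2)\ \ge\ \tfrac12\big(R-\sqrt{24}\,|W^+|\big)|\phi|^2 .
$$

To check this, put $A=W^++\frac R{12}$. Take an orthonormal frame of $\Lambda^+$ in which a symmetric $\phi$ is diagonal, with entries $\mu_i$. The Weitzenböck formula for bundle-valued two-forms [BL] gives
$$
\langle q\phi,\phi\rangle=2\sum A_{ii}(\mu_j^2+\mu_k^2)-4\sum A_{ii}\mu_j\mu_k=2\sum A_{ii}(\mu_j-\mu_k)^2,
$$
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. The first sum is the usual term $\frac R3-2W^+=2(\operatorname{tr}A-A)$ on self-dual forms. The second comes from the curvature of the coefficient bundle. Its coefficient is fixed by the fact that the identity section is parallel, and so is annihilated by $q$.

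For trace-free $\phi$ we have $(\mu_j-\mu_k)^2=2|\phi|^2-3\mu_i^2$, which gives the equality in (b). The inequality holds because the trace-free part of $\phi^2$ has norm $|\phi|^2/\sqrt6$.

**(c)** By the second Bianchi identity, $DW^+=\sqrt2\,d^*W^+$ is a linear expression in $\nabla\operatorname{Ric}=\nabla Z$ with parallel coefficients. Integrating by parts, we obtain for every section $\psi$ of $V$
$$
\Big|\int\langle W^+,D\psi\rangle\Big|\le C\|Z\|_2\|\nabla\psi\|_2 .
$$

### Proof of Proposition 2

Put $\rho=|Z|+(\sqrt{24}\,|W^+|-s)_+$. Then
$$
\|\rho\|_2\le2\delta,\qquad |q|\le C(1+\rho),\qquad R-\sqrt{24}\,|W^+|\ge-2\rho .
$$

*Step 1: a uniform elliptic estimate.* The definition of $Y$ and Kato's inequality give $Y\|\psi\|_4^2\le\int(6|\nabla\psi|^2+R|\psi|^2)$. Since $Y\ge s$ and $\|R-s\|_2\le2\delta$, it follows that
$$
(s-2\delta)\|\psi\|_4^2\le6\|\nabla\psi\|_2^2+s\|\psi\|_2^2. \tag{6}
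$$
By (a) and Hölder's inequality,
$$
\|\nabla\psi\|_2^2\le\|D\psi\|_2^2+C\|\psi\|_2^2+C\delta\|\psi\|_4^2 .
$$
If $\delta_0$ is small, (6) lets us absorb the last term. Thus
$$
\|\nabla\psi\|_2^2+\|\psi\|_4^2\le C\big(\|D\psi\|_2^2+\|\psi\|_2^2\big). \tag{7}
$$

*Step 2: the approximation.* The operator $1+D^2$ is elliptic and positive, so there is a smooth section $H$ of $V$ with
$$
H+D^2H=W^+ .
$$
Apply (c) and (7) to $\psi=DH$. This gives
$$
\|\psi\|_2^2+\|D\psi\|_2^2=\int\langle W^+,D\psi\rangle\le C\delta\big(\|\psi\|_2^2+\|D\psi\|_2^2\big)^{1/2}.
$$
Since $D\psi=W^+-H$, we conclude that
$$
\|DH\|_2+\|H-W^+\|_2\le C\delta. \tag{8}
$$
The hypothesis gives $\|W^+\|_2\le C$. Hence (7) and (8) give $\|H\|_4\le C$.

*Step 3: $H$ is almost parallel.* Let $\phi$ be the orthogonal projection of $H$ to the symmetric trace-free part of $\Lambda^+\otimes\Lambda^+$. Since $W^+$ lies in this subbundle, $|H-\phi|\le|H-W^+|$. Also $|\phi|\le|H|$ and $|H-\phi|\le|H|$. By (b),
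$$
\langle qH,H\rangle\ \ge\ \langle q\phi,\phi\rangle-2|q|\,|H-\phi|\,|H|\ \ge\ -C\rho|H|^2-C|H-W^+|\,|H| .
$$
Therefore
$$
\begin{aligned}
\|\nabla H\|_2^2&=\|DH\|_2^2-\int\langle qH,H\rangle\\
&\le C\delta^2+C\|\rho\|_2\|H\|_4^2+C\delta\|H\|_2\ \le\ C\delta .
\end{aligned}
$$
The splitting of $V$ is parallel and orthogonal, so the $\Lambda^+\otimes\Lambda^+$ component of $H$ satisfies (4).

*Step 4: $|H|$ is almost constant.* Put $h=\|H\|_2$. By (6) and Step 3, $\|H\|_4^2\le h^2+C\delta$. The volume is one, so
$$
\big\||H|-h\big\|_2^4\le\int(|H|-h)^4\le\int(|H|^2-h^2)^2=\|H\|_4^4-h^4\le C\delta .
$$
Together with (8), this proves (5). ∎

## 4. Proof of Theorem A

We claim that, for a small universal $\varepsilon\in(0,\frac1{10})$, the inequality $\beta:=\beta(M,c)<\frac12+\varepsilon$ forces $M$ to be diffeomorphic to $S^4$ or $\mathbb{CP}^2$.

By (G) we may assume that $b_2=0$. Then $\tau=0$, and $0<\chi=2-2b_1$ gives $\chi=2$. By (1),
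$$
\mathcal W^+=\mathcal W^-=8\pi^2\beta,\qquad \mathcal S=16\pi^2(1-\beta).
$$
Let $m=\max(|W^+|,|W^-|)$, and suppose that no metric in $c$ has $R>\sqrt{24}\,m$ everywhere. Since
$$
\int m^2-\mathcal S\le\mathcal W-\mathcal S<32\pi^2\varepsilon,
$$
Lemma 1 applies with $\delta^2=768\pi^2\varepsilon$. It gives a unit-volume metric with
$$
\|Z\|_2\le\delta,\qquad \sqrt{24}\,\big\|m-\sqrt{\mathcal S}\big\|_2\le\delta .
$$
As $|W^\pm|\le m$, Proposition 2 applies to this metric in both orientations. Both $|W^+|$ and $|W^-|$ are therefore within $C\delta^{1/4}$ of the constant $\sqrt{8\pi^2\beta}$ in $L^2$. The same is then true of their maximum $m$. Comparing the two constants that approximate $m$, we get
$$
4\pi\Big(\sqrt{1-\beta}-\sqrt{\beta/2}\Big)\le C\delta^{1/4}.
$$
The left side exceeds $1$ because $\beta<\frac35$. This is a contradiction if $\varepsilon$ is small.

So some metric in $c$ has $R>\sqrt{24}\,m$. By (3), it has positive isotropic curvature. The finite cover given by (P) has positive Euler characteristic, so it is $S^4$. Its degree is one because $\chi(M)=2$. This proves the claim.

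Take $\varepsilon_1=\varepsilon$. If statement 1 of the theorem holds, the claim applies to some admissible class on $M$. The sphere is excluded because $\beta(S^4)=0$. Thus 1 implies 3.

On $\mathbb{CP}^2$ we have $\chi=3$ and $\mathcal W\ge12\pi^2|\tau|=12\pi^2$, with equality for the Fubini–Study class, which is admissible. Thus 3 implies 2. Clearly 2 implies 1. ∎

## 5. The gap at $S^2\times S^2$

If $b_2^\pm>0$, then (3) and the Bochner formula for harmonic two-forms show that no metric has $R>\sqrt{24}\,|W^\pm|$ everywhere. So Lemma 1 applies with $m=|W^\pm|$.

For an indefinite manifold this gives two metrics, one controlling $W^+$ and the other $W^-$. We first show that they almost coincide. The argument is an $L^2$ version of Brinkmann's integrability condition for conformally related Einstein metrics [Br].

**Lemma 3.** *Consider a sequence of pairs $(M,c)$, each with two unit-volume metrics $g$ and $\tilde g=u^2g$ in $c$. Suppose that*
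$$
\|Z_g\|_{L^2(g)}\to0,\qquad \|Z_{\tilde g}\|_{L^2(\tilde g)}\to0,\qquad \big\|\sqrt{24}\,|W^+_g|-s\big\|_{L^2(g)}\to0 .
$$
*Then $\|u^2-1\|_{L^2(g)}\to0$.*

*Proof.* All norms refer to $g$; note that $\|u^2\|_2=1$. Let $P=\frac12(\operatorname{Ric}-\frac R6g)$ be the Schouten tensor, and put
$$
B=P-\tfrac s{24}g,\qquad \tilde B=\tilde P-\tfrac s{24}\tilde g,\qquad X=d\log u .
$$
The $L^2$ norm of a covariant two-tensor is conformally invariant, so $B,\tilde B\to0$ in $L^2$. The conformal transformation laws of $P$ and of the Cotton tensor $d^\nabla P$ read
$$
\nabla X-X\otimes X+\tfrac12|X|^2g=\tfrac s{24}(1-u^2)g+B-\tilde B, \tag{9}
$$
$$
\iota_XW=\pm\,d^\nabla(\tilde B-B)+X*\tilde B. \tag{10}
$$
Here $*$ is a universal bilinear expression, and the sign depends on conventions.

Put $\sigma=1+|X|^2$ and $\zeta=|X|^2/\sigma=1-1/\sigma$. The right side of (9) is bounded in $L^2$, so $\|\sigma^{-1}\nabla X\|_2\le C$.

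Take $H$ from Proposition 2, and set
$$
\hat H=\frac{H}{\sqrt{1+|H|^2}},\qquad a=\sigma^{-1}\iota_X\hat H .
$$
Then $|X||a|\le C$ and $\|\nabla a\|_2\le C$. Self-dual two-forms satisfy $\langle\iota_X\omega,\iota_X\omega'\rangle=\frac12|X|^2\langle\omega,\omega'\rangle$. Also $\iota_XW^-\in\Lambda^1\otimes\Lambda^-$ is orthogonal to $a\in\Lambda^1\otimes\Lambda^+$. Pairing (10) with $a$ and integrating by parts therefore gives
$$
\int\zeta\,\langle W^+,\hat H\rangle\to0 .
$$
By (4) and the hypothesis, $\langle W^+,\hat H\rangle-\kappa^2/\sqrt{1+\kappa^2}\to0$ in $L^2$, where $\kappa=s/\sqrt{24}\ge1$. Hence $\int\zeta\to0$. Since $0\le\zeta\le1$, also $\|\zeta\|_2\to0$.

The trace of (9) is
$$
\operatorname{div}X+|X|^2=\tfrac s6(1-u^2)+\operatorname{tr}(B-\tilde B).
$$
The function $f=(1-u^2)/(1+u^2)$ satisfies $|f|\le1$ and $|\nabla f|\le|X|$. Multiply the traced equation by $f/\sigma$ and integrate. After integration by parts, the left side is bounded in absolute value by
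$$
2\int\zeta+2\|\zeta\|_2\|\sigma^{-1}\nabla X\|_2\to0 .
$$
Thus $\int(1-\zeta)f\,(1-u^2)\to0$. The term containing $\zeta$ is at most $2\|\zeta\|_2$, so
$$
\int\frac{(1-u^2)^2}{1+u^2}\to0 .
$$
By Cauchy–Schwarz, $u^2\to1$ in $L^1$. Finally, $\|u^2-1\|_2^2=2-2\int u^2\to0$. ∎

The next lemma is a smoothing statement of a known type, and I claim no novelty for it. Compare [CGZ, §4], and see [O, §§3–4] for the same argument with a moving curvature threshold. As in [L], the Sobolev constant along the flow is controlled by (Y). We use the basic existence, derivative and compactness theorems for Ricci flow [T].

**Lemma 4.** *Fix $s,K>0$. Let $(M_j,g_j)$ have unit volume and positive scalar curvature, and suppose that*
$$
\|\operatorname{Ric}-\tfrac s4g_j\|_2\to0,\qquad \|(|\mathrm{Rm}|-K)_+\|_2\to0 .
$$
*Then infinitely many $M_j$ carry a unit-volume Einstein metric of scalar curvature $s$.*

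*Proof.* In this proof constants may depend on $s$ and $K$. Starting at $g_j$, run the rescaled Ricci flow $\partial_tg=-2Z$, where $Z=\operatorname{Ric}-\frac s4g$. It preserves $R>0$. We have $\partial_tZ=\Delta_LZ+\frac s2Z$, with $\Delta_L$ the Lichnerowicz Laplacian. Hence
$$
(\partial_t-\Delta)|Z|^2\le-2|\nabla Z|^2+C(1+|\mathrm{Rm}|)|Z|^2 .
$$
Where $\mathrm{Rm}\ne0$, we also have $(\partial_t-\Delta)|\mathrm{Rm}|\le C_0(1+|\mathrm{Rm}|)|\mathrm{Rm}|$.

Fix $T>0$ with $1/T\ge\max\{4(K+1),\,C_0(K+1)(K+2)\}$. For times $t\le T$ at which the flow exists, put
$$
v=(|\mathrm{Rm}|-K-t/T)_+,\qquad I(t)=\int(v^2+|Z|^2).
$$
By the choice of $T$, we have $(\partial_t-\Delta)v\le C(1+v)v$ where $v>0$. Since $\partial_td\mu=-\operatorname{tr}Z\,d\mu$ and $|\operatorname{tr}Z|\le C(1+v)$, it follows that
$$
I'\le-2\big(\|\nabla v\|_2^2+\|\nabla Z\|_2^2\big)+CI+C\sqrt I\,\big(\|v\|_4^2+\|Z\|_4^2\big). \tag{11}
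$$

Suppose that $I\le\eta$ on $[0,t]$, for a small fixed $\eta$. The volume stays close to one, because $|\frac d{dt}\sqrt{\operatorname{Vol}}|\le\sqrt I$. Hence $24\mathcal S=\|R\|_2^2-12\|E\|_2^2\ge s^2/4$, and (Y) gives $Y\ge s/2$. As in (6), we obtain
$$
\|\psi\|_4^2\le C\big(\|\nabla\psi\|_2^2+\|\psi\|_2^2\big). \tag{12}
$$
For small $\eta$, (11) and (12) give $I'\le CI$. Since $I(0)\to0$, a continuity argument shows that for large $j$ these estimates hold at all existing times $t\le T$, and that $\sup_tI(t)\to0$.

Testing (12) on a cutoff function gives $\operatorname{Vol}B(x,r/2)^{1/2}\le Cr^{-2}\operatorname{Vol}B(x,r)$ for $r\le1$. Iterating over the radii $2^{-k}r$ yields
$$
\operatorname{Vol}B(x,r)\ge r^4/C\qquad(r\le1). \tag{13}
$$

Suppose that $t|\mathrm{Rm}|$ first reaches the value $1$ at $(x,t_0)$, with $t_0\le T$. Shi's estimate on $[t_0/2,t_0]$ gives $|\nabla\mathrm{Rm}|\le Ct_0^{-3/2}$ at time $t_0$. So $|\mathrm{Rm}|\ge1/(2t_0)$ on a ball of radius $\sqrt{t_0}/C$ about $x$, and $v\ge1/(4t_0)$ there. By (13), $I(t_0)\ge1/C$. This is false for large $j$.

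Thus $|\mathrm{Rm}|\le1/t$, and the flow exists on $[0,T]$. At time $T$, all derivatives of curvature are uniformly bounded. The volume tends to one, so (13) bounds the diameter from above. It also bounds the injectivity radius from below [CGT]. A subsequence of $(M_j,g_j(T))$ therefore converges smoothly, up to diffeomorphisms, to a closed manifold of unit volume with $Z=0$. ∎

**Proof of Theorem B.** Let $M$ be indefinite. By Lemma 1 and (1),
$$
\mathcal W^\pm\ge\mathcal S,\qquad 
(\mathcal W^+-\mathcal S)+(\mathcal W^--\mathcal S)=8\pi^2\chi\,\big(3\beta(M,c)-2\big). \tag{14}
$$
So $\beta(M)\ge\frac23$. The product of two unit spheres attains this value. Hence 3 implies 2, and clearly 2 implies 1.

Suppose that 1 does not imply 3 for any $\varepsilon_2$. Then there is a sequence of indefinite pairs $(M,c)$ with $\beta(M,c)\to\frac23$ in which no $M$ is diffeomorphic to $S^2\times S^2$. By (2) we may assume that $\chi$ is constant. Then $s\to s_\infty$, where $s_\infty^2/24=8\pi^2\chi/3$.

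By (14), $\mathcal W^\pm-\mathcal S\to0$. Apply Lemma 1 with $m=|W^+|$ and with $m=|W^-|$. We obtain metrics $g$ and $\tilde g=u^2g$ that satisfy the hypotheses of Lemma 3 and also
$$
\big\|\sqrt{24}\,|W^-_g|-su^2\big\|_{L^2(g)}=\big\|\sqrt{24}\,|W^-_{\tilde g}|-s\big\|_{L^2(\tilde g)}\to0 .
$$
By Lemma 3, both functions $\sqrt{24}\,|W_g^\pm|-s$ tend to zero in $L^2(g)$, as does $Z_g$. So Lemma 4 applies with $s_\infty$ and a large fixed $K$.

Some $M$ in the sequence therefore carries a positive Einstein metric with $\mathcal S=8\pi^2\chi/3$, that is, with $\beta=\frac23$. By [CGZ, Theorem C], an indefinite manifold with an admissible class satisfying $\beta(M,c)=\frac23$ is diffeomorphic to $S^2\times S^2$. This is a contradiction. ∎

**A proof of (G).** Suppose that there is a sequence of counterexamples with $\limsup\beta(M,c)\le\frac12$, oriented so that $b_2^+>0$. Lemma 1 gives $\mathcal W^+\ge\mathcal S$, and (1) gives
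$$
(\mathcal W^+-\mathcal S)+\mathcal W^-=8\pi^2\chi\,\big(2\beta(M,c)-1\big).
$$
Hence $\beta(M,c)\to\frac12$, and both terms on the left tend to zero. Pass to a subsequence with $\chi$ constant. Lemma 4 then applies to the metrics given by Lemma 1 with $m=|W^+|$.

So some $M$ in the sequence carries a positive Einstein metric with $\beta=\frac12$. The same identity shows that this metric has $W^-=0$. By Hitchin's theorem [B, 13.30], a self-dual Einstein manifold of positive scalar curvature is $S^4$ or $\mathbb{CP}^2$. Since $b_2>0$, $M$ is $\mathbb{CP}^2$, a contradiction. ∎
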